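\documentclass[12pt]{article}

\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage{indentfirst}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\ZZ}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{Coloring Kneser-type graphs by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The graph $G(n,r,s)$ has the $r$-subsets of an $n$-set as vertices, and its edges join subsets with exactly $s$ common elements. Zakharov proved that $\chi(G(n,r,s)) \le (1+o(1))\frac{(r-s-1)!}{(2r-2s-1)!}\,n^{r-s}$ for fixed $r>s$. He derived this from Keevash's work on the existence of designs, and found a separate, rather intricate, elementary proof for $G(n,4,2)$. We give a short self-contained proof for all $r$ and $s$. It uses only polynomial interpolation, one union bound and greedy coloring.
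\end{abstract}

\section{Introduction}

For integers $n \ge r > s \ge 0$, let $G(n,r,s)$ be the graph on the $r$-subsets of $[n]=\{1,\ldots,n\}$ in which $A$ and $B$ are adjacent when $|A\cap B|=s$. The extreme cases $s=0$ and $s=r-1$ are the Kneser and the Johnson graphs. We are concerned with the chromatic number $\chi(G(n,r,s))$ for fixed $r,s$ and large $n$.

For $s=0$ the exact value was found by Lov\'asz \cite{L}. For $r\le 2s+1$ the problem is closely tied to designs. Take a family of $(2r-s-1)$-sets, no two of which have $s$ points in common. The $r$-subsets of its members form an independent set, and R\"odl's packing theorem \cite{Ro} says how large such a family can be. When $r-s$ is a prime power, these independent sets are asymptotically the largest ones, by a theorem of Frankl and Wilson \cite{FW}. It is harder to partition all the vertices into sets of about this size. Balogh, Kostochka and Raigorodskii \cite{BKR} did so for $G(n,3,1)$. For $G(n,4,2)$, Bobu, Kostina and Kupriyanov \cite{BKK} came within a factor of $3$. The general result is due to Zakharov. (For recent work on list colorings of these graphs, see \cite{Ko}.)

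\begin{theorem}[\cite{Z}]\label{general}
For fixed $r>s\ge 0$ and $n\to\infty$,
$$
\chi(G(n,r,s)) \le (1+o(1))\,\frac{(r-s-1)!}{(2r-2s-1)!}\,n^{r-s}.
$$
\end{theorem}

By \cite{FW}, the constant is best possible if $r\le 2s+1$ and $r-s$ is a prime power. Zakharov's proof rests on a deep theorem of Keevash \cite{K} on complete resolutions. Most of \cite{Z} is devoted to a second proof, independent of \cite{K}, of the case $(r,s)=(4,2)$.

\begin{theorem}[\cite{Z}]\label{special}
$\chi(G(n,4,2)) \le (1+o(1))\,n^2/6$.
\end{theorem}

That proof studies the orbits of $GL_2(\mathbb F_p)$ on $5$-sets of vectors, classifies multiplicative relations between determinants, and cuts the orbits along random walls. As explained in \cite{Z}, there are several obstacles to extending it to other parameters.

Here we prove Theorem \ref{general}, and with it Theorem \ref{special}, by a direct construction. The proof invokes no result from the literature. In particular, it needs neither the existence of designs nor a nibble theorem such as those of \cite{Ro, PS}.

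Two of its ideas are borrowed. The passage from colored blocks of size $2r-s-1$ to a coloring of $G(n,r,s)$ comes from \cite{Z}. The idea of replacing each point by a vector space, and using linear functionals to separate blocks that used to overlap, is Wilson's block spreading \cite{W}, which Blanchard \cite{B1, B2} extended to designs of higher strength. Lemma \ref{interp} below is an explicit polynomial version of it. What we add is to spread blocks and colors together, by treating a color as $r-s$ further points of a block, and to deal with the sets that the spreading misses.

Section \ref{proof} contains the proof, and Section \ref{remarks} a few comments on it.

\section{Proof of Theorem \ref{general}}\label{proof}

\subsection{Sketch of the proof}

Put $d=r-s$. Two adjacent sets have a union of size $s+2d$. So we would like to cover the $r$-sets by colored blocks of size $s+2d-1$ in such a way that no $s$-set lies in two blocks of the same color.

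We divide the ground set into $m$ equal columns and take as blocks the graphs of polynomials over $s+2d-1$ of the columns. To any $r$ interpolation conditions we attach a residue modulo $q$. Our polynomials are chosen so that we can decide in advance which residues each set of columns will serve. The color of a block records the values of its polynomial at $d$ additional nodes. An $s$-set together with a color then amounts to $r$ interpolation conditions, just as an $r$-set does. Hence a single lemma both covers the $r$-sets and keeps blocks of one color apart.

This takes care of the sets with at most one point in each column. We group the other sets according to the points that share a column. Each group is colored by the same construction with a smaller $s$. There are few edges between the groups, so after the colors in each group are permuted at random, few conflicts remain. These are resolved greedily.

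\subsection{Beginning of the proof}

Fix an integer $m\ge 2r$ and let
$$
\gamma=\frac{(d-1)!}{(2d-1)!},\qquad t=2^{m+d},\qquad I=\{2^0,\ldots,2^{m-1}\},\qquad Z=\{2^m,\ldots,2^{m+d-1}\}.
$$
For $E\subset I\cup Z$ write $\Sigma E$ for the sum of the elements of $E$. These sums are distinct and lie in $\{0,\ldots,t-1\}$.

Let $q\equiv 1 \pmod{t!}$ be sufficiently large in terms of $m$ and $r$. The differences between distinct elements of $\{0,\ldots,t-1\}$ are invertible in $\ZZ_q=\ZZ/q\ZZ$, so Lagrange interpolation at these nodes works just as over a field. Let $V$ be the set of polynomials in $\ZZ_q[w]$ of degree less than $t$. Then
\begin{equation}\label{free}
\text{the values $b(\Sigma E)$, $E\subset I\cup Z$, of a polynomial $b\in V$ can be chosen arbitrarily.}
\end{equation}

Our ground set is $X=I\times V$, of size $n=mq^t$. Its \emph{columns} are the sets $\{i\}\times V$. A subset of $X$ is \emph{transversal} if it has at most one point in each column, that is, if it is the graph of a function from a subset of $I$ to $V$. Put
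$$
L=\lfloor \gamma m^d\rfloor+1,\qquad N=L|V|^d\le (\gamma+1/m)\,n^d.
$$

Call a coloring of a family of $(s'+d)$-sets \emph{tight} if any collection of sets of one color with at least $s'$ common points has a union of size at most $s'+2d-1$. A tight coloring of a family of $r$-sets is proper in $G(n,r,s)$, and in it each $s$-set lies in at most $c=\binom{2d-1}{d}$ sets of any one color.

\begin{lemma}\label{transversal}
For every $0\le s'\le s$, the transversal $(s'+d)$-subsets of $X$ have a tight coloring with $N$ colors.
\end{lemma}

\begin{lemma}\label{all}
For $n=mq^t$ as above, $\chi(G(n,r,s))\le N+O(n^d/m)$, where the implied constant depends only on $r$.
\end{lemma}

Theorem \ref{general} follows from Lemma \ref{all}. Indeed, $\chi(G(n,r,s))$ is nondecreasing in $n$, and for fixed $m$ the ratio of consecutive admissible values of $mq^t$ tends to $1$. Hence
$$
\limsup_{n\to\infty}\ \chi(G(n,r,s))/n^d\le\gamma+O(1/m),
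$$
and $m$ is arbitrary.

\subsection{Interpolation}

For $b\in V$ consider the following set of polynomials in a second variable $z$:
$$
\C_b=\{\,p_rz^r+p_{r-1}z^{r-1}+\ldots+p_0 \ :\ p_0,\ldots,p_r\in V,\ \ p_{r-1}+wp_r=b\,\}.
$$
Substituting for $z$, we regard each $P\in\C_b$ as a function $I\cup Z\to V$.

\begin{lemma}\label{interp}
Let $E\subset I\cup Z$ have size $r$ and let $y\colon E\to V$. There is a residue $\sigma(y)\in\ZZ_q$ such that, for every $b\in V$, the number of $P\in\C_b$ with $P|_E=y$ is one if $b(\Sigma E)=\sigma(y)$, and zero otherwise.
\end{lemma}

\begin{proof}
Let $Q=az^{r-1}+\ldots$ be the polynomial of degree less than $r$, with coefficients in $V$, that interpolates $y$. The polynomials of degree at most $r$ with coefficients in $V$ that interpolate $y$ are exactly
$$
P=Q+\beta\prod_{i\in E}(z-i),\qquad \beta\in V.
$$
Here $p_r=\beta$ and $p_{r-1}=a-(\Sigma E)\beta$. So $P\in\C_b$ if and only if
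$$
(w-\Sigma E)\,\beta=b-a.
$$
This equation has a unique solution $\beta\in V$ if $b-a$ vanishes at $w=\Sigma E$, and no solution otherwise. Take $\sigma(y)=a(\Sigma E)$.
\end{proof}

\subsection{Proof of Lemma \ref{transversal}}

Since $X$ and $N$ depend only on $m$, $d$ and $q$, we may assume that $s'=s$. Let $k=s+2d-1$. An $s$-subset of $I$ lies in $\lambda=\binom{m-s}{2d-1}$ of the $k$-subsets of $I$, and an $r$-subset lies in $\mu=\binom{m-r}{d-1}$ of them. We have
$$
\lambda/\mu=\gamma\,(m-s)(m-s-1)\cdots(m-r+1)\le\gamma m^d<L.
$$
As $q$ is large, the integer $J=\lfloor q/\lambda\rfloor$ therefore satisfies
\begin{equation}\label{count}
J\lambda\le q\le JL\mu.
\end{equation}

A \emph{pattern} is a triple $T=(K,\ell,j)$ with $K\subset I$, $|K|=k$, $\ell\in[L]$ and $j\in[J]$. We assign to each pattern a polynomial $b_T\in V$ so that the following hold.
\begin{itemize}
\item[(a)] For each $r$-set $R\subset I$, the values $b_T(\Sigma R)$, taken over the $JL\mu$ patterns with $K\supset R$, include every element of $\ZZ_q$.
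\item[(b)] For each $s$-set $Y\subset I$ and each $\ell\in[L]$, the values $b_T(\Sigma(Y\cup Z))$, taken over the $J\lambda$ patterns with $K\supset Y$ and second entry $\ell$, are distinct.
\end{itemize}
Each of these requirements can be met on its own, by (\ref{count}). No value $b_T(\Sigma E)$ occurs in two of them, so by (\ref{free}) they can all be met together.

For every pattern $T=(K,\ell,j)$ and every $P\in\C_{b_T}$ we form
$$
\text{the \emph{block} }\ \{(i,P(i)) : i\in K\}\quad\text{with the \emph{color} }\ (\ell,P|_Z)\in[L]\times V^Z.
$$
There are $N$ possible colors.

\emph{Every transversal $r$-set lies in a block.} Such a set is the graph of a function $y\colon R\to V$. By (a), some pattern $T$ has $K\supset R$ and $b_T(\Sigma R)=\sigma(y)$. Lemma \ref{interp} then gives $P\in\C_{b_T}$ with $P|_R=y$.

\emph{No $s$-set lies in two blocks of the same color.} Suppose that an $s$-set $S$ lies in the block given by $T$ and $P$. Then $S$ is the graph of a function on an $s$-set $Y\subset K$. The set $S$ and the color of the block determine $\ell$ and the restriction $y$ of $P$ to the $r$-set $Y\cup Z$. By Lemma \ref{interp} we have $b_T(\Sigma(Y\cup Z))=\sigma(y)$. This determines $T$ by (b), and then Lemma \ref{interp} determines $P$.

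Now give each transversal $r$-set the color of some block containing it. Sets of one color with $s$ common points all lie in a single block, which has size $s+2d-1$. So the coloring is tight. \qed

\subsection{Proof of Lemma \ref{all}}

Define the \emph{core} $D(A)$ of a set $A\subset X$ to be the set of those points of $A$ that share a column with another point of $A$. Note that $S\subset A$ implies $D(S)\subset D(A)$. Put $h=rn^d/m$, which is an integer.

\begin{claim}\label{rare}
Each $s$-set $S$ lies in at most $h$ sets $A$ of size $r$ with $D(A)\ne D(S)$.
\end{claim}

\begin{proof}
Some point of $A\setminus S$ must share a column with another point of $A$. There are at most $n^{d-1}$ choices for the other points of $A\setminus S$, and then at most $rn/m$ choices for this one.
\end{proof}

For $D\subset X$ with $|D|\le s$, let $\F_D$ be the family of $r$-sets with core $D$. If $A\in\F_D$, then $A\setminus D$ is transversal. Give $A$ the color that $A\setminus D$ receives in Lemma \ref{transversal} with $s'=s-|D|$. This is a tight coloring $f_D\colon\F_D\to[N]$.

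We go through the sets $D$ in order of nonincreasing size and build a proper partial coloring of $G(n,r,s)$. At step $D$, call a color \emph{forbidden} for $A\in\F_D$ if it was given to a neighbor of $A$ at an earlier step. We choose a permutation $\pi$ of $[N]$ and give each $A\in\F_D$ the color $\pi(f_D(A))$, unless this color is forbidden for $A$. In that case $A$ stays uncolored.

At most $\binom rs h$ colors are forbidden for $A$. Indeed, let $B$ be a neighbor of $A$ from an earlier step and let $S=A\cap B$. The order of the steps ensures that $D(B)\not\subset D$, whereas $D(S)\subset D$. So $D(B)\ne D(S)$, and Claim \ref{rare} leaves at most $h$ choices of $B$ for each $s$-set $S\subset A$. Put $M=c\binom rs h$ and $u=6M$.

\begin{claim}\label{perm}
The permutation $\pi$ can be chosen so that each $s$-set $S$ lies in at most $cu$ uncolored members of $\F_D$.
\end{claim}

\begin{proof}
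Choose $\pi$ uniformly at random and fix $S$. For $i\in[N]$, at most $c$ sets $A\in\F_D$ satisfy $A\supset S$ and $f_D(A)=i$. Let $F_i$ be the set of colors forbidden for at least one of them, so that $|F_i|\le M$. All these sets get colored unless $\pi(i)\in F_i$. Thus it suffices that $\pi(i)\in F_i$ for at most $u$ indices $i$. This is automatic if $u>N$. Otherwise it fails with probability at most
$$
\binom Nu\frac{M^u\,(N-u)!}{N!}=\frac{M^u}{u!}\le\Bigl(\frac{eM}{u}\Bigr)^u<2^{-u}.
$$
Since $u\ge n/m$ and $q$ is large, we have $n^s2^{-u}<1$. A union bound over $S$ finishes the proof.
\end{proof}

After the last step, every $s$-set $S$ lies in at most $h+cu$ uncolored $r$-sets: at most $cu$ with core $D(S)$, by Claim \ref{perm}, and at most $h$ with any other core, by Claim \ref{rare}. (The latter include the sets whose core has more than $s$ points, which we never tried to color.) The uncolored sets therefore induce a graph of maximum degree at most $\binom rs(h+cu)=O(n^d/m)$. Coloring it greedily with new colors proves the lemma. \qed

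\section{Remarks}\label{remarks}

{\bf 1.} Lemma \ref{interp} also yields R\"odl's theorem \cite{Ro} that almost all $r$-sets can be covered by $k$-sets with no $r$-set covered twice. Given $k\ge r$, take $m\ge k$ and use $\lfloor q/\binom{m-r}{k-r}\rfloor$ patterns for each $k$-set $K\subset I$. For each $R$, make the values $b_T(\Sigma R)$ with $K\supset R$ distinct. Then no $r$-set lies in two blocks. Since $\sigma\colon V^R\to\ZZ_q$ is linear and onto, the blocks cover a $1-o(1)$ fraction of the transversal $r$-sets as $q\to\infty$, and only an $O(1/m)$ fraction of all $r$-sets are not transversal. For earlier explicit constructions of such packings, see \cite{Ku}.

{\bf 2.} The sets that are not transversal are few, but in general they cannot all be given new colors. For $(r,s)=(5,3)$, the sets through two points of one column already form a copy of $G(n-2,3,1)$, which needs asymptotically as many colors as the whole graph. This is one of the obstacles pointed out in \cite{Z}, and it is the reason why Lemma \ref{all} reuses the same $N$ colors for every core.

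{\bf 3.} We have made no attempt to optimize the $o(1)$ term. It decays slowly in our argument, while the route through Keevash's theorem gives $O(1/n)$. Like both proofs in \cite{Z}, ours requires $n$ to be large compared with $r$.

\begin{thebibliography}{BKK}

\bibitem[B1]{B1} J. L. Blanchard, {\it A construction for Steiner 3-designs}, J. Combin. Theory Ser. A 71 (1995), 60--66.

\bibitem[B2]{B2} J. L. Blanchard, {\it A construction for orthogonal arrays with strength $t\ge 3$}, Discrete Math. 137 (1995), 35--44.

\bibitem[BKK]{BKK} A. V. Bobu, O. A. Kostina, A. E. Kupriyanov, {\it Independence numbers and chromatic numbers of some distance graphs}, Probl. Inf. Transm. 51 (2015), 165--176.

\bibitem[BKR]{BKR} J. Balogh, A. V. Kostochka, A. M. Raigorodskii, {\it Coloring some finite sets in $\mathbb R^n$}, Discuss. Math. Graph Theory 33 (2013), 25--31.

\bibitem[FW]{FW} P. Frankl, R. M. Wilson, {\it Intersection theorems with geometric consequences}, Combinatorica 1 (1981), 357--368.

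\bibitem[K]{K} P. Keevash, {\it The existence of designs II}, arXiv:1802.05900 (2018).

\bibitem[Ko]{Ko} M. M. Koshelev, {\it List chromatic number of $G(n,r,s)$ graphs}, arXiv:2610.13723 (2026).

\bibitem[Ku]{Ku} N. N. Kuzjurin, {\it Locally explicit construction of R\"odl's asymptotically good packings}, in: Mathematical Foundations of Computer Science 1998, Lecture Notes in Comput. Sci. 1450, Springer, 1998.

\bibitem[L]{L} L. Lov\'asz, {\it Kneser's conjecture, chromatic number, and homotopy}, J. Combin. Theory Ser. A 25 (1978), 319--324.

\bibitem[PS]{PS} N. Pippenger, J. Spencer, {\it Asymptotic behavior of the chromatic index for hypergraphs}, J. Combin. Theory Ser. A 51 (1989), 24--42.

\bibitem[R\"o]{Ro} V. R\"odl, {\it On a packing and covering problem}, European J. Combin. 6 (1985), 69--78.

\bibitem[W]{W} R. M. Wilson, {\it Constructions and uses of pairwise balanced designs}, Math. Centre Tracts 55 (1974), 18--41.

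\bibitem[Z]{Z} D. Zakharov, {\it Chromatic numbers of Kneser-type graphs}, J. Combin. Theory Ser. A 172 (2020), 105188; arXiv:1811.10567.

\end{thebibliography}
\end{document}
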